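\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rh}{r_{\rm H}}
\newcommand{\bh}{b_{\rm H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Optimal Bounds on Chaos, Entanglement Growth and Diffusivity in Anisotropic Black Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anisotropic holographic plasmas are known to violate the conformal upper bounds on the butterfly and entanglement velocities. We derive the bounds that replace them, for static, homogeneous, asymptotically AdS branes with diagonal metric that obey the null energy condition. The geometric mean of the butterfly velocities along any $k$ principal directions is at most the butterfly velocity of a holographic CFT in $k+1$ dimensions. In particular, the Schwarzschild brane scrambles the largest volume in a given time. For plasmas with two distinct butterfly velocities we determine the exact region in which the pair can lie. We also find the optimal bounds on the geometric means of the entanglement velocities, which for $k\geq2$ are strictly larger than the conformal values, and we prove Blake's bound on the charge diffusivity with its optimal coefficient. Finally, we show analytically that there is exactly one magnetic brane for each value of $\cB/T^2$, and that its four velocities are strictly monotonic functions of this ratio.
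\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

The gauge/gravity correspondence turns questions about the spreading of information in strongly coupled matter into questions about the geometry of a black brane. The squared commutator of two local operators grows as $\exp[\lambda_L(t-|\vec x|/v_B)]$, and both the Lyapunov exponent $\lambda_L=2\pi T$ and the butterfly velocity $v_B$ follow from a shock wave on the horizon \cite{SS,RSS}. After a quench, the entanglement entropy of a large region grows at a rate set by the entanglement velocity $v_E$, which is fixed by the geometry behind the horizon \cite{HM,LS}. Building on \cite{Hartnoll}, Blake proposed that the charge diffusivity $D_c$ of a neutral system is bounded from below by a multiple of $v_B^2\tau_L$, where $\tau_L=1/(2\pi T)$ \cite{Blake}.

For isotropic theories the two velocities are well understood. Mezei showed that the null energy condition (NEC) forces $v_B$, $v_E$ and $v_E/v_B$ to be no larger than in the Schwarzschild brane \cite{Mezei}. The bound on $v_E$ had been conjectured in \cite{LS}, and related isotropic results can be found in \cite{FL,Ageev}. With $n$ spatial dimensions the Schwarzschild values are
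\be
v_B^2=\gamma_n\equiv\frac{n+1}{2n}\,,\qquad \frac{v_E^2}{v_B^2}=\left(\frac{n-1}{2n}\right)^{\frac{n-1}{n+1}}.
\label{eq-Sch}
\ee

These bounds fail without rotational symmetry \cite{GGP,Jahnke}. A clear example is the magnetic brane of D'Hoker and Kraus \cite{DK}, which \'Avila, Jahnke and Pati\~no studied numerically \cite{AJP}. They found that both velocities along the magnetic field $\cB$ exceed the conformal values and move towards the speed of light as $\cB/T^2$ grows, while the transverse ones are suppressed. They also found $D_c\geq\frac32v_B^2\tau_L$ in every direction. Anisotropic butterfly velocities have since been computed in many models \cite{LLM,Inkof,GJNP,ACP,ZZZ}. The inequalities $v_B\leq1$ \cite{QY} and $v_E\leq v_B$ \cite{MS} survive, but they concern one direction at a time. To our knowledge, no anisotropic inequality that reduces to Mezei's bounds has been found.

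In this work we find such inequalities and show that they are optimal. Let $S$ be any set of $k$ principal directions. We prove that the NEC implies
\be
\prod_{i\in S}v_{B,i}^2\leq\left(\frac{k+1}{2k}\right)^{k},\qquad
\prod_{i\in S}\frac{v_{E,i}^2}{v_{B,i}^2}\leq C_k\equiv\left[\frac1{2^k}\left(\frac{2k}{2k+1}\right)^{2k+1}\right]^{\frac{k-1}{k+1}},
\label{eq-main}
\ee
and, in every direction,
\be
D_{c,i}\geq\frac{n}{n-1}\,v_{B,i}^2\,\tau_L\,.
\label{eq-mainD}
\ee
None of these constants can be improved, and the two bounds in \eqref{eq-main} can be approached at the same time. The case $k=1$ is the known chain $v_E\leq v_B\leq1$. The case $k=n$ of the first bound is Mezei's result with the assumption of isotropy removed. When there are only two distinct butterfly velocities, as in any plasma with an axis of symmetry, we go further and find the whole region that the NEC allows. For the magnetic brane we prove the trends of the velocities observed in \cite{AJP} for all $\cB/T^2$. All the arguments are analytic.

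We begin in section \ref{sec-gravity} by writing the NEC in convenient variables. Sections \ref{sec-vB}, \ref{sec-vE} and \ref{sec-D} deal in turn with the butterfly velocities, the entanglement velocities and the diffusivity. Section \ref{sec-mag} is devoted to the magnetic brane, and section \ref{sec-disc} to the meaning and the limits of the results. The longer steps of the proofs are given in appendices \ref{app-rec}, \ref{app-opt} and \ref{app-mag}.

\section{Gravity setup}\label{sec-gravity}

We consider Einstein gravity in $n+2$ dimensions, with $n\geq2$, coupled to any matter that obeys the NEC. The Einstein frame metric is
\be
ds^2=-U(r)\,dt^2+\frac{dr^2}{U(r)}+\sum_{i=1}^n h_i(r)\,dx_i^2\,,
\label{eq-metric}
\ee
and we define
\be
A=\prod_i\sqrt{h_i}\,,\qquad \theta_i=\frac{h_i'}{2h_i}\,,\qquad \theta=\sum_i\theta_i=\frac{A'}{A}\,.
\ee
We assume a regular horizon at $r=\rh$, with $U'(\rh)=4\pi T>0$, and $U>0$ outside it. At large $r$ the geometry approaches AdS, with $U\simeq h_i\propto r^2$ and $\theta\simeq n/r$, so the boundary speed of light is one. By the interior we mean the regular region adjacent to the horizon in which $U<0$.

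The Ricci tensor is diagonal, with components (no sum over $i$)
\be
R^t{}_t=-\frac{(AU')'}{2A}\,,\quad R^i{}_i=-\frac{(AU\theta_i)'}{A}\,,\quad R^r{}_r=R^t{}_t+UN\,,\quad N\equiv-\theta'-\sum_i\theta_i^2\,.
\label{eq-Ricci}
\ee
The NEC says that the eigenvalue along the timelike direction is the smallest one. This direction is $t$ outside the horizon and $r$ inside. In both regions we get $N\geq0$. Hence $\theta$ is nonincreasing, and since it is positive near the boundary it is positive everywhere.

It is convenient to set $\kappa=2\pi TA(\rh)$ and to work with
\be
X=\frac{AU\theta}{\kappa}\,,\qquad q_i=\frac{A\,(U'-2U\theta_i)}{2\kappa}\,,\qquad \ell_i=\frac12\log\frac{|U|}{h_i}\,.
\ee
At the horizon $X=0$ and $q_i=1$. The variable $X$ has the sign of $U$, and at the boundary $X\to\infty$ and $\ell_i\to0$. A dot will denote a derivative with respect to the coordinate $\rho$ defined by $d\rho=\kappa\,dr/(AU)$. On each side, $\rho$ starts from $-\infty$ at the horizon and increases away from it.

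Let $\bar q$ be the average of the $q_i$, and let $\Sigma^2=\sum_i(q_i-\bar q)^2$. The definitions give
\be
\dot\ell_i=q_i\,,\qquad \frac{\dot A}{A}=X\,,\qquad \frac{AU'}{2\kappa}=\bar q+\frac Xn\,,\qquad \frac{AU\theta_i}{\kappa}=\frac Xn+\bar q-q_i\,.
\label{eq-kin}
\ee
Differentiating $X$ and $q_i$, and using \eqref{eq-Ricci} and \eqref{eq-kin}, we find
\be
\dot X=F-\cN\,,\qquad \dot q_i=\frac{A^2U}{\kappa^2}\left(R^i{}_i-R^t{}_t\right),
\label{eq-flow}
\ee
where
\be
F=2\gamma_nX^2+2\bar qX-\Sigma^2\,,\qquad \cN=\left(\frac{AU}{\kappa}\right)^2N\,.
\ee
The NEC is therefore equivalent to\footnote{The exterior conditions are the anisotropic version of equation (3.1) of \cite{Mezei}. Behind the horizon that equation reads $\cN\geq0$, $\dot q\leq0$, which is stronger than the NEC when $\cN>0$. Our bounds use only \eqref{eq-NEC}, while the examples that approach them obey the stronger form as well.}
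\be
\cN\geq0\,,\qquad \dot q_i\geq0\ \ \text{(outside)}\,,\qquad \dot q_i\leq\cN\ \ \text{(inside)}\,.
\label{eq-NEC}
\ee
In particular, $q_i\geq1$ outside the horizon.

\subsubsection*{Splitting the directions}

Let $S$ be a set of $k$ directions and $\bar S$ the set of the other $m=n-k$. We write $q_S$ and $\ell_S$ for averages over $S$, and $\delta=q_{\bar S}-q_S$. Then $\bar q=q_S+m\delta/n$ and $\Sigma^2\geq km\delta^2/n$. Since $2\gamma_k=2\gamma_n+m/(kn)$, completing the square gives
\be
F\leq2X\left(q_S+\gamma_kX\right)-\frac{m}{kn}\left(X-k\delta\right)^2,
\label{eq-key}
\ee
with equality when the $q_i$ take a single value on $S$ and a single value on $\bar S$. For $k=n$ the last term is absent. The first term is the function $F$ of an isotropic brane with $k$ spatial dimensions, and this is how the lower dimensional conformal values enter \eqref{eq-main}.

\subsubsection*{A family of test backgrounds}

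To show that a bound is optimal we need examples. Choose nondecreasing functions $q_i(X)$ with $q_i(0)=1$ and $F/X>0$, growing at most as a power of $X$ smaller than one. We show in appendix \ref{app-rec} that these data define an asymptotically AdS brane with $\cN=0$. It obeys the NEC because $\dot q_i=F\,dq_i/dX$ has the sign required by \eqref{eq-NEC}. The choice $q_i=1$ is the Schwarzschild brane.

\section{Butterfly velocities}\label{sec-vB}

The shock wave computation for the metric \eqref{eq-metric} gives \cite{Jahnke,AJP}
\be
v_{B,i}^2=\frac{2\pi T}{h_i\,\theta}\bigg|_{r=\rh}=\lim_{r\to\rh}\frac{e^{2\ell_i}}{|X|}\,.
\label{eq-vB}
\ee
The scrambled region at late times is an ellipsoid with semi-axes $v_{B,i}\,t$. We denote by $v_S$ the geometric mean of the $v_{B,i}$ over $S$. For the test backgrounds, integrating $\dot\ell_i=q_i$ from the boundary turns \eqref{eq-vB} into
\be
\log v_{B,i}^2=\lim_{X_0\to0}\left[-\log X_0-\int_{X_0}^\infty\frac{2q_i}{F}\,dX\right].
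\label{eq-vBint}
\ee

\subsection{A bound for each set of directions}

Outside the horizon, consider the function
\be
\mathcal M_S=e^{2\ell_S}\left(\gamma_k+\frac1X\right).
\ee
It tends to $v_S^2$ at the horizon and to $\gamma_k$ at the boundary. From \eqref{eq-flow}, \eqref{eq-NEC} and \eqref{eq-key},
\be
e^{-2\ell_S}\dot{\mathcal M}_S=2\gamma_kq_S+\frac{2q_S}{X}-\frac{\dot X}{X^2}
\geq2\gamma_k(q_S-1)+\frac{m}{kn}\left(1-\frac{k\delta}{X}\right)^2+\frac{\cN}{X^2}\geq0\,.
\label{eq-mono}
\ee
We conclude that
\be
v_S^2\leq\gamma_k=\frac{k+1}{2k}\,,
\label{eq-vBbound}
\ee
which is the first bound in \eqref{eq-main}.

For $k=n$, equality requires $\cN=0$ and $q_i=1$ for all $i$, so it holds only if the exterior is the Schwarzschild brane. For $k<n$, equality would require $\delta=X/k$. Then $\ell_{\bar S}-\ell_S$ would grow as $\frac1k\log A$, in conflict with the boundary conditions, so the inequality is strict.

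The constant is nevertheless optimal for $k<n$ too. Take the test background
\be
q_i=1\quad(i\in S)\,,\qquad q_j=1+\frac{\min(X,\Lambda)}{k}\quad(j\in\bar S)\,.
\label{eq-ex1}
\ee
For $X<\Lambda$ we have $F=2X(1+\gamma_kX)$, and the geometry is Schwarzschild-AdS$_{k+2}\times\mathbb R^m$. For $X>\Lambda$ we have $F\geq2X(1+\gamma_nX)$, so this region contributes $O(1/\Lambda)$ to \eqref{eq-vBint} for $i\in S$. Hence $v_S^2\to\gamma_k$ as $\Lambda\to\infty$.

\subsection{The allowed region for two velocities}\label{sec-region}

The bounds \eqref{eq-vBbound} do not say exactly how much must be lost along $\bar S$ for a given gain along $S$. To find out, we fix $k<n$ and maximize $v_S^{1-\mu}v_{\bar S}^{\,\mu}$ for each weight $0<\mu<m/n$. We use the abbreviations
\be
Y=\frac1X\,,\qquad c=2\gamma_n\,,\qquad \alpha=\frac{km}{n}\,,\qquad \nu=\frac{n\mu}{m}\in(0,1)\,.
\ee

We look for the maximum among test backgrounds with $q_i=1$ on $S$ and $q_j=1+\epsilon$ on $\bar S$. For these $F/X^2$ equals
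\be
P(Y,\epsilon)=c+2Y+\frac{2m}{n}\,\epsilon Y-\alpha\,\epsilon^2Y^2\,.
\ee
By \eqref{eq-vBint} we must make $\int(1+\mu\epsilon)\,dY/P$ small. The derivative of the integrand is
\be
\partial_\epsilon\frac{1+\mu\epsilon}{P}=\frac mn\frac{K}{P^2}\,,\qquad K(Y,\epsilon)=\nu c-2(1-\nu)Y+k\epsilon(2+\mu\epsilon)Y^2\,.
\label{eq-K}
\ee
Following the curve $K=0$ all the way would eventually make $\epsilon$ decrease towards the boundary, which the NEC forbids. We therefore follow it only part of the way, and then hold $\epsilon$ constant.\footnote{This treatment of a monotonicity constraint is known in economics as ironing \cite{MR,Myerson}.} Let $Y_+(\epsilon)$ be the larger root of $K$. Define $\epsilon_1$ and $Y_1=Y_+(\epsilon_1)$ by
\be
\Omega(\epsilon_1)=0\,,\qquad \Omega(\epsilon)\equiv\int_0^{Y_+(\epsilon)}\frac{K(Y,\epsilon)}{P(Y,\epsilon)^2}\,dY\,,
\label{eq-Omega}
\ee
and take the profile
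\be
\hat\epsilon(Y)=Y_+^{-1}(Y)\quad\text{for }Y\geq Y_1\,,\qquad \hat\epsilon(Y)=\epsilon_1\quad\text{for }Y\leq Y_1\,,
\label{eq-profile}
\ee
where $Y_+^{-1}$ is the inverse function. Let $\hat v_S$ and $\hat v_{\bar S}$ be the velocities of this brane. In appendix \ref{app-opt} we prove that \eqref{eq-Omega} has exactly one solution, and that \emph{every} brane \eqref{eq-metric} obeying the NEC satisfies
\be
v_S^{1-\mu}\,v_{\bar S}^{\,\mu}\leq\hat v_S^{1-\mu}\,\hat v_{\bar S}^{\,\mu}\,.
\label{eq-weighted}
\ee

The extremal velocities reduce to integrals of rational functions. In terms of $\zeta=\epsilon Y$, on the curve $K=0$ we have
\be
Y=\frac{\nu\,(c+\alpha\zeta^2)}{2(1-\nu-k\zeta)}\,,\qquad \frac{2\,dY}{P}=d\log\frac{1-k\zeta}{1-\nu-k\zeta}\,.
\label{eq-arc}
\ee
Here $\zeta$ runs from $\zeta_1=\epsilon_1Y_1$ to its horizon value $\zeta_0=(1-\nu)/k$. With $\rho_1=\int_0^{Y_1}dY/P(Y,\epsilon_1)$, equation \eqref{eq-vBint} gives
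\be
\hat v_S^2=\frac{c+\alpha\zeta_0^2}{2}\,\frac{1-k\zeta_1}{1-\nu-k\zeta_1}\,e^{-2\rho_1}\,,\qquad
\log\frac{\hat v_S}{\hat v_{\bar S}}=\epsilon_1\rho_1+\int_{\zeta_1}^{\zeta_0}\frac{k\zeta\,d\zeta}{(1-k\zeta)(c+\alpha\zeta^2)}\,.
\label{eq-curve}
\ee

We also show in appendix \ref{app-opt} that, as $\mu$ goes from $0$ to $m/n$, the point $(\hat v_S,\hat v_{\bar S})$ moves continuously from $(\sqrt{\gamma_k},0)$ to $(\sqrt{\gamma_n},\sqrt{\gamma_n})$. Given any brane with $v_{\bar S}<v_S$, we can then choose $\mu$ so that $\hat v_{\bar S}/\hat v_S=v_{\bar S}/v_S$, and \eqref{eq-weighted} becomes
\be
(v_S,v_{\bar S})=\lambda\,(\hat v_S,\hat v_{\bar S})\,,\qquad 0<\lambda\leq1\,.
\label{eq-region}
\ee
Conversely, the same appendix shows that every point of this form is a limit of branes that obey the NEC and are isotropic within $S$ and within $\bar S$. The case $v_{\bar S}>v_S$ follows by exchanging the two sets, and the case $v_{\bar S}=v_S$ from \eqref{eq-vBbound} with $k=n$. Thus the curve \eqref{eq-curve}, together with its counterpart for $S\leftrightarrow\bar S$, is the exact outer boundary of the allowed region. This settles the problem for all branes \eqref{eq-metric} in four bulk dimensions, and for all the axially symmetric ones in any dimension.

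\section{Spreading of entanglement}\label{sec-vE}

For an entangling plane orthogonal to $x_i$, the late time extremal surface lies at the interior radius where its area density is largest \cite{HM,Jahnke,AJP}. This gives\footnote{We label $v_E$ by the direction in which entanglement spreads. In \cite{AJP} it is labeled by the orientation of the strip, so their $v_E^\perp$ is our $v_{E,\parallel}$.}
\be
v_{E,i}=\sup_{\rm interior}f_i\,,\qquad f_i=\frac{A}{A(\rh)}\sqrt{\frac{-U}{h_i}}\,.
\ee
The new difficulty is that different $f_i$ reach their maxima at different radii.

\subsection{The upper bound}

In the interior we set $Z=-X>0$ and $w_i=q_i-Z$. Then $\dot f_i=w_if_i$, and near the horizon $f_i^2\simeq v_{B,i}^2Z$ and $w_i\to1$. Define
\be
\xi=-\int_{-\infty}^{\rho}F\,d\rho'\,.
\ee
Equations \eqref{eq-flow} and \eqref{eq-NEC} give $\dot Z=\dot\xi+\cN$ and $\dot w_i\leq-\dot\xi$. Therefore
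\be
Z\geq\xi\,,\qquad w_i\leq1-\xi\,,
\label{eq-xi}
\ee
and $\xi/Z\to1$ at the horizon, where $\cN=O(Z^2)$. For any set $J$ of $j$ directions, with $w_J$ the average of the $w_i$ over $J$, the inequality \eqref{eq-key} implies
\be
\dot\xi\geq2Z\left[w_J+(1-\gamma_j)Z\right].
\label{eq-keyin}
\ee

Taking $J=\{i\}$ we get $\dot w_i\leq-2Zw_i$. Once $w_i$ stops being positive it cannot become positive again, so $f_i$ rises to its supremum and never grows afterwards. The total growth of $\log f_i$ is then the integral of $(w_i)_+=\max(w_i,0)$.

Consider the initial range of $\rho$ in which $w_i>0$ for some $i\in S$. There $\xi$ is increasing by \eqref{eq-keyin}, and $\xi<1$ by \eqref{eq-xi}. At each point of this range let $J$ be the set of $i\in S$ with $w_i>0$. Then
\be
\frac{2}{\dot\xi}\sum_{i\in S}(w_i)_+\leq\frac{j\,w_J}{Z\left[w_J+(1-\gamma_j)Z\right]}\leq\frac{G_j(\xi)}{\xi}\,,\qquad G_j(\xi)=\frac{j\,(1-\xi)}{1-\gamma_j\xi}\,.
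\label{eq-rate}
\ee
The second step uses \eqref{eq-xi} and the fact that the middle expression is nondecreasing in $w_J$ and decreasing in $Z$.

The quantity $(1-\xi)/G_j=(1-\xi/2)/j-\xi/(2j^2)$ is a concave function of $1/j$. Its minimum over $1\leq j\leq k$ is therefore at an endpoint, and $G_j\leq\max(G_1,G_k)$. We have $G_1=1$, while $G_k\geq1$ for $\xi\leq\xi_*$ and $G_k\leq1$ for $\xi\geq\xi_*$, where
\be
\xi_*=\frac{2k}{2k+1}\,.
\ee
Integrating \eqref{eq-rate} we obtain
\begin{align}
\sum_{i\in S}\log\frac{v_{E,i}^2}{v_{B,i}^2}
&\leq\lim_{\xi_0\to0}\left[k\log\xi_0+\int_{\xi_0}^{\xi_*}\frac{k\,(1-\xi)}{\xi\,(1-\gamma_k\xi)}\,d\xi+\int_{\xi_*}^1\frac{d\xi}{\xi}\right]\nonumber\\
&=(k-1)\log\xi_*+\frac{k(k-1)}{k+1}\log(1-\gamma_k\xi_*)\,.
\label{eq-vEbound}
\end{align}
Since $1-\gamma_k\xi_*=\xi_*/2$, the right hand side is $\log C_k$. This is the second bound in \eqref{eq-main}. Together with \eqref{eq-vBbound} it gives
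\be
\Big(\prod_{i\in S}v_{E,i}\Big)^{1/k}\leq\sqrt{\gamma_k}\;C_k^{1/(2k)}\,.
\label{eq-vEmean}
\ee

\subsection{Backgrounds that approach the bound}

For a test background $\xi=Z$, and
\be
\log\frac{v_{E,i}^2}{v_{B,i}^2}=\lim_{Z_0\to0}\left[\log Z_0+\int_{Z_0}^1\frac{2\,(q_i-Z)_+}{|F|}\,dZ\right].
\label{eq-vEint}
\ee
Suppose that direction $1$ belongs to $S$. We use the profile \eqref{eq-ex1} for $X>-\xi_*$, and we continue it to $X<-\xi_*$ by
\be
q_1=1\,,\qquad q_j=\max(1+X,\,q_0)\quad(j\neq1)\,,
\label{eq-ex2}
\ee
with $q_0$ small and positive. All the $q_i$ are nondecreasing in $X$, so the NEC holds. The jump at $X=-\xi_*$ can be smoothed as explained in appendix \ref{app-rec}.

For $Z<\xi_*$ we have $|F|=2Z(1-\gamma_kZ)$, and all $k$ directions of $S$ contribute to \eqref{eq-vEint}. For $\xi_*<Z<1-q_0$ we have $|F|=2Z(1-Z)$, and only direction $1$ contributes. These are the two integrands in \eqref{eq-vEbound}. The role of $q_0$ is to keep $F\neq0$ at $Z=1$, so that $f_1$ has its maximum at a regular point. As $q_0\to0$ and $\Lambda\to\infty$, both bounds in \eqref{eq-main} are approached, and hence so is \eqref{eq-vEmean}.

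Using $G_k$ all the way to $\xi=1$ in \eqref{eq-vEbound} would give the Schwarzschild ratio \eqref{eq-Sch} in $k$ dimensions. For $k\geq2$ we have $G_k<1$ beyond $\xi_*$, so the optimal constant is strictly larger. Table \ref{tab} shows the values relevant to a four dimensional theory.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
$k$ & bound on mean $v_B$ & bound on mean $v_E$ & $v_E$ in Schwarzschild-AdS$_{k+2}$\\ \hline
1 & 1 & 1 & 1\\
2 & 0.866 & 0.703 & 0.687\\
3 & 0.816 & 0.628 & 0.620
\end{tabular}
\caption{\small The optimal bounds \eqref{eq-vBbound} and \eqref{eq-vEmean} on geometric means over $k$ directions.}
\label{tab}
\end{table}

\section{Chaos and diffusivity}\label{sec-D}

For a probe Maxwell field with constant coupling, the Einstein relation $D_c=\sigma/\chi$ gives \cite{KSS,IL}
\be
D_{c,i}=\frac{A(\rh)}{h_i(\rh)}\int_{\rh}^\infty\frac{dr}{A}\,.
\label{eq-Dc}
\ee
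The diffusivities of the magnetic brane obtained in \cite{AJP}, where $\sigma$ is the conductivity at zero heat current, are given by the same expression. Dividing by \eqref{eq-vB}, the dependence on the direction cancels:
\be
\mathcal R\equiv\frac{D_{c,i}}{v_{B,i}^2\,\tau_L}=\theta(\rh)A(\rh)\int_{\rh}^\infty\frac{dr}{A}\,.
\ee
We now change variable to $\phi=\log[A/A(\rh)]$, so that $dr=d\phi/\theta$. From \eqref{eq-Ricci} and \eqref{eq-kin},
\be
-\frac{d\log\theta}{d\phi}=\frac1n+\frac{\Sigma^2+\cN}{X^2}\,,
\ee
and therefore
\be
\mathcal R=\int_0^\infty d\phi\,\exp\left[-\frac{n-1}{n}\,\phi+\int_0^\phi\frac{\Sigma^2+\cN}{X^2}\,d\phi'\right]\geq\frac{n}{n-1}\,.
\label{eq-R}
\ee
This proves \eqref{eq-mainD}. Equality holds precisely when $\Sigma=\cN=0$ outside the horizon, as in the Schwarzschild brane. For $n=3$ the coefficient is the $3/2$ found in \cite{AJP}, and any anisotropy makes the inequality strict.

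\section{Magnetic branes}\label{sec-mag}

We now take $n=3$, $h_1=h_2=V$ and $h_3=W$, with a field strength $\cB\,dx_1\wedge dx_2$. In the normalization of \cite{DK,AJP}, and with unit AdS radius, the Einstein equations are
\be
R^t{}_t=R^r{}_r=R^3{}_3=-4-\tfrac23\,b\,,\qquad R^1{}_1=R^2{}_2=-4+\tfrac43\,b\,,\qquad b\equiv\frac{\cB^2}{V^2}\,.
\label{eq-Einstein}
\ee
They imply $\cN=0$ and $q_\parallel\equiv q_3=1$. We write $q_\perp\equiv q_1=1+\epsilon$, $\zeta=\epsilon/X$ and $E=A^2U/\kappa^2$. Then \eqref{eq-key} holds with equality, and
\be
F=2X(1+\Gamma X)\,,\qquad \Gamma=1-\tfrac13(1-\zeta)^2\,.
\label{eq-Fmag}
\ee
Equations \eqref{eq-Ricci}, \eqref{eq-kin} and \eqref{eq-flow} give
\be
\dot X=F=(12-2b)E\,,\quad \dot\epsilon=2bE\,,\quad \frac{\dot b}{b}=-\tfrac43(X-\epsilon)\,,\quad \frac{\dot E}{E}=2+\tfrac83X+\tfrac43\epsilon\,.
\label{eq-magrho}
\ee
Using $X$ as the radial coordinate, the problem reduces to two first order equations,
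\be
\frac{d(X\zeta)}{dX}=\frac{b}{6-b}\,,\qquad \frac{d\log b}{dX}=-\frac{2\,(1-\zeta)}{3\,(1+\Gamma X)}\,.
\label{eq-magX}
\ee
Their regular solutions are labeled by the horizon value $\bh$ of $b$. At the horizon the first equation in \eqref{eq-magrho} reads $2\pi T\theta=6-\bh$, which together with \eqref{eq-vB} gives
\be
\frac{\cB}{T^2}=\frac{4\pi^2\sqrt{\bh}}{(6-\bh)\,v_{B,\perp}^2}\,.
\label{eq-BT}
\ee
The velocities follow from \eqref{eq-vBint} and \eqref{eq-vEint}, whose integrands become
\be
\frac{2q_i}{F}=\frac{1+\lambda\zeta X}{X(1+\Gamma X)}\,,\qquad \frac{2(q_i-Z)_+}{|F|}=\frac{(1-Z-\lambda\zeta Z)_+}{Z(1-\Gamma Z)}\,,
\label{eq-integrands}
\ee
with $\lambda=0$ along the field and $\lambda=1$ across it. The first integrand with $\lambda=2/3$ gives the geometric mean of the three butterfly velocities.

\subsubsection*{The UV and IR fixed points}

The solution with $\bh=0$ has $b=\zeta=0$ and is the Schwarzschild brane, with $v_B^2=2/3$ and $v_E/v_B=3^{-1/4}$. The solution with $\bh=3$ has $b=3$ and $\zeta=1$, and is BTZ$\times\mathbb R^2$. Setting $\zeta=1$ in \eqref{eq-integrands} gives $v_{B,\parallel}=v_{E,\parallel}=1$, $v_{B,\perp}=0$ and $v_{E,\perp}/v_{B,\perp}=1/2$, while \eqref{eq-BT} gives $v_{B,\perp}\simeq2\pi\,3^{-1/4}\,T/\sqrt{\cB}$. These values agree with \cite{AJP}.

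\subsubsection*{Intermediate values of $\cB/T^2$}

In appendix \ref{app-mag} we prove that the asymptotically AdS$_5$ solutions with $\cB>0$ are exactly those with $0<\bh<3$. We also prove that, at each fixed $X>-1$, the function $\zeta$ increases continuously and strictly from $0$ to $1$ as $\bh$ goes from $0$ to $3$.

It remains to see how \eqref{eq-integrands} depends on $\zeta\in(0,1)$. Since $\Gamma$ increases with $\zeta$, for $\lambda=0$ the first integrand decreases and the second one increases. For $\lambda\geq2/3$ the derivative of the first integrand has the sign of
\be
\lambda-\tfrac23(1-\zeta)+\tfrac13\lambda X(2+\zeta^2)>0\,.
\ee
For $\lambda=1$, wherever the second integrand is nonzero, its derivative has the sign of
\be
\tfrac23(1-\zeta)(1-Z-\zeta Z)-(1-\Gamma Z)\leq-\tfrac13(1-Z)<0\,.
\ee
After subtracting the $\zeta=0$ integrands, monotone convergence shows that the velocities are continuous in $\bh$ and tend to the fixed point values at the two ends.

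In particular $v_{B,\perp}$ decreases to zero, so the right hand side of \eqref{eq-BT} increases continuously from $0$ to $\infty$. Up to scalings, there is therefore exactly one magnetic brane of this form for each $\cB/T^2$. As $\cB/T^2$ goes from $0$ to $\infty$, each of the following quantities is strictly monotonic, with the limits shown:
\be
\begin{aligned}
v_{B,\parallel}^2&:\ \tfrac23\nearrow1\,, &\qquad v_{E,\parallel}/v_{B,\parallel}&:\ 3^{-1/4}\nearrow1\,,\\
v_{B,\perp}^2&:\ \tfrac23\searrow0\,, & v_{E,\perp}/v_{B,\perp}&:\ 3^{-1/4}\searrow\tfrac12\,,\\
v_{B,\parallel}\,v_{B,\perp}^2&:\ \left(\tfrac23\right)^{3/2}\searrow0\,. &&
\end{aligned}
\label{eq-magresult}
\ee
It follows that $v_{E,\parallel}$ increases from $\sqrt2/3^{3/4}$ to $1$, and that $v_{E,\perp}$ decreases from the same value to $0$.

For the diffusivity we have $\Sigma^2=\frac23\zeta^2X^2$, so \eqref{eq-R} becomes
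\be
\mathcal R=\int_0^\infty d\phi\,\exp\left[-\frac23\int_0^\phi(1-\zeta^2)\,d\phi'\right]>\frac32\,.
\ee
Since $\phi=\int_0^X X'dX'/F\geq\frac12\log(1+X)$, a bounded range of $\phi$ lies in a bounded range of $X$, on which $\zeta\to1$ as $\bh\to3$. Hence $\mathcal R\to\infty$ as $\cB/T^2\to\infty$.

\section{Discussion}\label{sec-disc}

We have shown that the NEC constrains the spreading of information in anisotropic plasmas through products of velocities along different directions. We comment on each quantity in turn.

\subsubsection*{Butterfly velocities}

The case $k=n$ of \eqref{eq-vBbound} says that anisotropy can stretch the butterfly ellipsoid but always reduces its volume. In four dimensions,
\be
v_{B,1}\,v_{B,2}\,v_{B,3}\leq\left(\tfrac23\right)^{3/2}.
\ee
Every violation of the isotropic bound must thus come with a slower direction. Choosing $S$ to be the $k$ fastest directions also shows that the $k$-th largest velocity is at most $\sqrt{\gamma_k}$.

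The exact region contains more information. The volume bound alone would allow $v_{B,\parallel}\to1$ with $v_{B,\perp}^2$ close to $0.54$. On the curve \eqref{eq-curve}, however, $\hat v_S^2$ is continuous and smaller than $\gamma_k$, and it approaches $\gamma_k$ only at the end where $\hat v_{\bar S}\to0$. So $v_S^2\to\gamma_k$ forces $v_{\bar S}\to0$. The suppression of transverse scrambling seen in \cite{AJP} is therefore unavoidable in any axially symmetric model whose longitudinal butterfly velocity approaches the speed of light.

\subsubsection*{Spreading of entanglement}

The obvious analogue of the volume bound is false for $v_E$. For $k=n$ the background \eqref{eq-ex2} has a Schwarzschild exterior, yet the geometric mean of its entanglement velocities exceeds the Schwarzschild value. Matter placed just before the common maximum of the $f_i$ costs little in $n-1$ directions, where $f_i$ is almost stationary, and lets the remaining one keep growing. The largest possible excess is small, about one percent in four dimensions.

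For the magnetic brane, the numerical results of \cite{AJP} reached $\cB/T^2=200$ and suggested that $v_{E,\parallel}\to1$. Equation \eqref{eq-magresult} establishes this limit. It also shows that the three isotropic bounds of \cite{Mezei} are violated along the field for every $\cB>0$.

\subsubsection*{Chaos and diffusivity}

The inequality $D_c\geq\frac32v_B^2\tau_L$ is not special to the magnetic brane, since it follows from the focusing of radial light rays. In \cite{AJP} the transverse bound is described as saturated at large $\cB/T^2$, because both of its sides tend to zero. Their ratio is the same as along the field, and we have seen that it diverges. Our proof needs homogeneity and a constant gauge coupling, so it does not conflict with the violations found in striped systems \cite{Lucas}.

\section*{Conclusions and future directions}

The bounds \eqref{eq-main}, \eqref{eq-mainD} and \eqref{eq-weighted} are optimal among metrics of the form \eqref{eq-metric} that obey the NEC. We have not shown that the anisotropic extremal metrics come from a matter Lagrangian, and a given matter content can obey stronger bounds. We also used the Lorentz invariant boundary to normalize the velocities, so the bounds on $v_B$ do not apply to models with anisotropic asymptotics such as \cite{ZZZ}.

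Two problems remain open. For three or more distinct butterfly velocities, \eqref{eq-weighted} holds for every splitting of the directions, but we have not determined the full allowed region. It would also be interesting to know whether the volume bound, which compares a deformed theory with its undeformed CFT, has a derivation in field theory.

\appendix

\section{Reconstruction of the metric}\label{app-rec}

Let $q_i(X)$ be smooth functions as in section \ref{sec-gravity}, defined for $X\geq0$ and on some adjacent range of negative $X$. For any constant $\kappa>0$ we define
\be
\frac{d\ell_i}{dX}=\frac{q_i}{F}\,,\quad \frac{d\log A}{dX}=\frac XF\,,\quad |U|=A^{2/n}e^{2\bar\ell}\,,\quad h_i=|U|e^{-2\ell_i}\,,\quad \frac{dr}{dX}=\frac{AU}{\kappa F}\,,
\ee
where $\bar\ell$ is the average of the $\ell_i$ and $U$ has the sign of $X$. Then $A=\prod_i\sqrt{h_i}$ and $(AU/\kappa)\,\partial_r=F\,\partial_X$. The metric thus reproduces the given $X$ and $q_i$, and it has $\cN=0$.

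Near $X=0$ we have $F=2X+O(X^2)$. Matching the integration constants on the two sides, $e^{2\ell_i}/|X|$ is smooth and positive. So $r$ is a smooth coordinate, the $h_i$ are smooth and positive, and $U$ has a simple zero. The condition $q_i(0)=1$ then gives $\kappa=2\pi TA(\rh)$.

At large $X$ we have $F\simeq2\gamma_nX^2$, with corrections suppressed by a power of $X$. The $\ell_i$ converge, and we normalize their limits to zero. Then $A\propto X^{n/(n+1)}$, $r\propto X^{1/(n+1)}$ and $U\simeq h_i\propto r^2$, so the metric is asymptotically AdS. The constant $\kappa$ sets the AdS radius.

The profiles \eqref{eq-ex1}, \eqref{eq-profile} and \eqref{eq-ex2} have corners or a jump. A corner is a finite discontinuity of the stress tensor, which none of our arguments is affected by, and a jump is a thin shell. Both can be replaced by smooth nondecreasing interpolations on short intervals of $X$. On these intervals $|F|$ stays away from zero: outside, $F\geq2X(1+\gamma_nX)$ as long as $0\leq k\delta\leq2X$, and inside, $q_1=1$ gives $-F\geq2Z(1-Z)$. The integrals \eqref{eq-vBint} and \eqref{eq-vEint} therefore converge to the unsmoothed values as the intervals shrink.

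\section{The optimal brane with two velocities}\label{app-opt}

\subsubsection*{Existence}

The quadratic $K(\cdot\,,\epsilon)$ has positive roots $Y_-\leq Y_+$ for $0<\epsilon\leq\epsilon_{\max}$, where
\be
\nu ck\,\epsilon_{\max}(2+\mu\epsilon_{\max})=(1-\nu)^2\,.
\ee
The root $Y_+$ decreases from infinity as $\epsilon$ grows, and $Y_-\leq\nu c/(1-\nu)$. By \eqref{eq-arc}, $k\epsilon Y<1-\nu$ for all $Y\leq Y_+$, so that $P\geq c+2Y$ in this range.

At $\epsilon=\epsilon_{\max}$ we have $K\geq0$ and $\Omega>0$. As $\epsilon\to0$ the positive part of $\Omega$, which comes from $Y<Y_-$, stays bounded. The negative part diverges by Fatou's lemma, because the integrand tends to $[\nu c-2(1-\nu)Y]/(c+2Y)^2$. Hence $\Omega$ has a zero $\epsilon_1<\epsilon_{\max}$. The profile \eqref{eq-profile} is nondecreasing in $X$, and by \eqref{eq-arc} it is smooth at $X=0$. It therefore defines a test background.

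\subsubsection*{Optimality}

Take any brane obeying the NEC, and set
\be
p=(1-\mu)\,q_S+\mu\,q_{\bar S}\,,\qquad a=\frac1p\,,\qquad u=\frac\delta p\,.
\ee
The function $p\geq1$ is nondecreasing in $\rho$, and $q_S\geq1$ is equivalent to $a+\mu u\leq1$. Equations \eqref{eq-flow} and \eqref{eq-key} give
\be
-\dot Y\leq p\,g\,,\qquad g(Y;a,u)=ca+2Y+\frac{2m}{n}(1-\nu)\,uY-\alpha Y^2\,\frac{u^2}{a}\,.
\label{eq-g}
\ee
We chose these variables because $g$ is concave in $(a,u)$ for $a>0$.

The function $Y(\rho)$ goes from $\infty$ to $0$, but it need not be monotonic. We regard $a$ and $u$ as functions of $Y$ by evaluating them where each value of $Y$ is first reached. Then $a(Y)$ is nondecreasing. By Sard's theorem, $-\dot Y>0$ at the first passage for almost every $Y$, and there $g>0$. In the integral $\int p\,d\rho$ we change variable to $Y$ and drop all later passages, whose contribution is nonnegative. With \eqref{eq-vB} and \eqref{eq-g} this gives
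\be
(1-\mu)\log v_S^2+\mu\log v_{\bar S}^2\leq\liminf_{Y_0\to\infty}\left[\log Y_0-\int_0^{Y_0}\frac{2\,dY}{g}\right].
\label{eq-J}
\ee
For the brane \eqref{eq-profile}, whose quantities we mark with a hat, this is an equality.

We now compare $g$ and $\hat g$ at the same $Y$. On the hatted brane
\be
\hat a+\mu\hat u=1\,,\qquad \partial_u\hat g=\frac{2m}{n}\,Y\,(1-\nu-k\hat\epsilon Y)>0\,.
\ee
The first relation implies $u-\hat u\leq-(a-\hat a)/\mu$. Concavity then gives
\be
g-\hat g\leq\left(\partial_a\hat g-\mu^{-1}\partial_u\hat g\right)(a-\hat a)\,.
\ee
The coefficient is the derivative of $g$ along the line $a+\mu u=1$. On this line $a=1/(1+\mu\epsilon)$ and $1/g=(1+\mu\epsilon)/P$, so the derivative follows from \eqref{eq-K}. We obtain
\be
\frac1g-\frac1{\hat g}\geq-\frac{g-\hat g}{\hat g^2}\geq-\frac{(1+\mu\hat\epsilon)^2}{\nu}\,\frac{K(Y,\hat\epsilon)}{P(Y,\hat\epsilon)^2}\,(a-\hat a)\,.
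\label{eq-tangent}
\ee
For $Y\geq Y_1$ the right hand side vanishes. For $Y<Y_1$ both $\hat\epsilon$ and $\hat a$ are constant, and \eqref{eq-Omega} allows us to replace $\hat a$ by any other constant under the integral:
\be
\int_0^{Y_1}\frac{K}{P^2}\,\big[a(Y)-\hat a\big]\,dY=\int_0^{Y_1}\frac{K}{P^2}\,\big[a(Y)-a(Y_-)\big]\,dY\leq0\,.
\ee
The last step holds because $K$ changes from positive to negative at $Y_-$, while $a$ is nondecreasing. Thus $\int_0^{Y_0}dY/g\geq\int_0^{Y_0}dY/\hat g$ for all $Y_0\geq Y_1$, and \eqref{eq-J} yields \eqref{eq-weighted}.

\subsubsection*{Uniqueness and endpoints}

Two zeros of $\Omega$ would give two optimal branes. The first inequality in \eqref{eq-tangent} would then be saturated, so they would have the same $g$ at every $Y$. Since $g\to c/(1+\mu\epsilon_1)$ as $Y\to0$, the two zeros coincide. It follows that $\Omega<0$ for $\epsilon<\epsilon_1$ and $\Omega>0$ for $\epsilon>\epsilon_1$. As $\Omega$ is continuous in $(\epsilon,\mu)$, the zero $\epsilon_1$ and the curve \eqref{eq-curve} are continuous in $\mu$.

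From \eqref{eq-vBint}, $\log(\hat v_S/\hat v_{\bar S})=\int_0^\infty\hat\epsilon\,dY/P$. When $\nu\to1$ we have $\hat\epsilon\leq\min(\epsilon_{\max},1/(kY))$ and $\epsilon_{\max}\to0$. By dominated convergence both velocities tend to $\sqrt{\gamma_n}$.

When $\nu\to0$ at fixed $\epsilon$, we have $K\to-2Y(1-k\epsilon Y)$, so $\Omega(\epsilon)$ becomes negative. Hence $\epsilon_1\to\infty$ and $Y_1<1/(k\epsilon_1)\to0$. By \eqref{eq-arc}, at each fixed $Y$ we then have $\hat\epsilon\to1/(kY)$ and $P\to2\gamma_k+2Y$. So $\hat v_S^2\to\gamma_k$, while $\int\hat\epsilon\,dY/P$ diverges and $\hat v_{\bar S}\to0$.

\subsubsection*{Points below the curve}

Keep the optimal brane for $Y<Y_c$, and replace the rest by the part $Y>\lambda^2Y_c$ of a Schwarzschild brane, with $\lambda<1$ and with $A$ and $\ell_i$ continuous. Crossing the junction outwards, $X$ jumps down and no $q_i$ decreases. This is the limit of a thin layer with large $\cN\geq0$ and $\dot q_i\geq0$, so it is allowed by \eqref{eq-NEC}. The velocities are
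\be
\log v_{B,i}^2=\log\left(\lambda^2Y_c+\gamma_n\right)-\int_0^{Y_c}\frac{2\hat q_i}{P}\,dY\,,
\ee
and they tend to the point \eqref{eq-region} as $Y_c\to\infty$.

\section{Existence and ordering of the magnetic branes}\label{app-mag}

\subsubsection*{Near the horizon}

For a regular solution, the first equation in \eqref{eq-magX} is equivalent to
\be
\zeta(X)=\int_0^1\frac{b(sX)}{6-b(sX)}\,ds\,.
\label{eq-average}
\ee
Inserting this in the integrated form of the second equation gives a contraction for $b$ on a small disc around $X=0$. For each $0\leq\bh<6$ there is thus a unique regular solution, which is analytic in $X$ and continuous in $\bh$. The restriction $\bh<6$ is the condition $\theta(\rh)>0$.

Conversely, a solution of \eqref{eq-magX} defines a metric through appendix \ref{app-rec}, and this metric solves \eqref{eq-Einstein}. Indeed, the second equation in \eqref{eq-magX} says that $bV^2$ is constant. Using \eqref{eq-Fmag} and \eqref{eq-magX}, the logarithmic derivative of $F/(12-2b)$ with respect to $\rho$ is $2+\frac83X+\frac43\epsilon$, the same as that of $E$. We choose $\kappa$ so that the two are equal. Then \eqref{eq-magrho} holds, and together with $\cN=0$ and $q_3=1$ it fixes all the components of the Ricci tensor.

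\subsubsection*{Exterior}

The transverse Einstein equation is $(AU\theta_1)'=\frac43A\,(3-b)$. If $\bh>3$, then $V$ decreases outwards and $b$ stays above $3$. If $\bh=3$, then $V$ is constant. Neither solution approaches AdS$_5$.

Let $0<\bh<3$, so that $\zeta_{\rm H}=\bh/(6-\bh)<1$. As long as $\zeta<1$ the function $b$ decreases, and then \eqref{eq-average} gives $0<\zeta\leq\zeta_{\rm H}$. The solution therefore exists for all $X>0$, and
\be
\frac{d\log b}{dX}\leq-\frac{2\,(1-\zeta_{\rm H})}{3\,(1+X)}\,.
\ee
Both $b$ and $\zeta$ decay at least as a power of $X$, so the metric is asymptotically AdS$_5$ by appendix \ref{app-rec}.

Now take two solutions with $b_1>b_2$ at the horizon. While $b_1>b_2$, equation \eqref{eq-average} gives $\zeta_1>\zeta_2$. For $X\geq0$ the right hand side of the second equation in \eqref{eq-magX} increases with $\zeta$, so $b_1/b_2$ grows. The two solutions never cross, and $\zeta_1>\zeta_2$ for all $X\geq0$.

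\subsubsection*{Interior}

Behind the horizon $b$ grows, and a different argument is needed. Let $\eta=-\epsilon=\zeta Z$. From \eqref{eq-magrho}, $\dot\eta=2b|E|>0$ and $\ddot\eta/\dot\eta=2-4\eta-\frac43(Z-\eta)$. Integrating from the horizon, where $\eta$ and $\dot\eta$ vanish, and using \eqref{eq-Fmag}, we get
\be
\dot Z=2Z(1-Z)+\tfrac23(Z-\eta)^2\,,\qquad \dot\eta=2\eta(1-\eta)-\tfrac43\int_0^\eta\big[Z(\eta')-\eta'\big]\,d\eta'\,.
\label{eq-inside}
\ee

Near the horizon $Z>\eta$. At a first point with $Z=\eta$, equation \eqref{eq-inside} would give $\dot Z-\dot\eta>0$, which is impossible for a function that reaches zero from above. Hence $0<\zeta<1$. While $Z\leq1$ the logarithmic derivatives of $b$ and $E$ are bounded, so the solution stays regular. Since $\dot Z\geq2Z(1-Z)$, it covers the whole range $0<Z<1$, and $\dot Z>0$ implies $b<6$ there.

For two solutions ordered as before, $\eta_1(Z)>\eta_2(Z)$ at small $Z$. Suppose that they first meet at some $Z<1$. Up to that point $Z_1(\eta)<Z_2(\eta)$, so at the meeting point \eqref{eq-inside} gives $\dot Z_1=\dot Z_2$ and $\dot\eta_1>\dot\eta_2$. Then $\eta_1-\eta_2$ has a positive derivative with respect to $Z$ at its first zero, which is again impossible. Thus $\zeta_1>\zeta_2$ for $-1<X<0$ as well.

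Finally, the solutions with $\bh=0$ and $\bh=3$ are regular solutions of \eqref{eq-magX} for all $X>-1$. By continuous dependence on $\bh$, the function $\zeta$ tends to $0$ and to $1$ in these two limits, uniformly on compact subsets of $X>-1$.

\end{document}
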